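\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\NN}{\mathcal N}
\newcommand{\Sch}{\mathcal S}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bz}{\mathbf z}
\newcommand{\be}{\mathbf e}
\newcommand{\bA}{\mathbf A}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\bU}{\mathbf U}
\newcommand{\bW}{\mathbf W}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\DeclareMathOperator{\curl}{curl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
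\numberwithin{equation}{section}

\title[Sharp integrability of Leray-Hopf solutions]{On the sharp integrability of Leray-Hopf solutions of the Navier-Stokes equations on $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a translation invariant, $s$-homogeneous Banach space of distributions on $\R^3$. We show that if $\frac2r+\frac3s<\frac32$, then a Baire generic datum $\bu_0\in L^2_\sigma$ has no Leray-Hopf solution in $L^r(0,T;X)$, for any $T>0$ and any viscosity. The threshold $\frac32$ is optimal, and it replaces the threshold $\frac32-\frac1{2r}$ obtained by Lindberg. Bounds that are uniform in viscosity fail generically for all $s>2$ and $r>0$.

We also prove that in rearrangement invariant scales, generic Leray-Hopf solutions are no more integrable than solutions of the heat equation. Consequently, solvability in $L^r(0,\infty;L^s)$ for all $L^2_\sigma$ data holds precisely when $\frac2r+\frac3s=\frac32$ and $2\le s\le6$. As an application, the Onsager critical regularity $L^3(0,T;B^{1/3}_{3,\infty})$ fails for generic data, both on $\R^3$ and on $\T^3$.
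\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the space-time integrability that Leray-Hopf solutions of the 3D Navier-Stokes equations are guaranteed to have when the datum merely has finite energy. Lindberg~\cite{Lin24} excluded one range of exponents and reduced a second range to an \emph{a priori} estimate. We show that for Leray-Hopf solutions this estimate is false in the whole second range, so that the exponents given by the energy inequality are optimal. The counterexamples are built from vortex rings, which keep their energy for as long as viscosity allows.

\subsection{Background}
We study the system
\begin{equation}\label{e:NS}
\partial_t\bu+(\bu\cdot\nabla)\bu-\nu\Delta\bu+\nabla p=0,\qquad\nabla\cdot\bu=0,\qquad\bu(0)=\bu_0
\end{equation}
with $\nu>0$. The domain is $\R^3$, except in Theorem~\ref{t:Torus}. By a \emph{weak solution} we mean a distributional solution in $L^\infty(0,\infty;L^2_\sigma)\cap L^2(0,\infty;\dot H^1)$, taken weakly continuous in time. It is a \emph{Leray-Hopf solution} if
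\begin{equation}\label{e:Energy}
\norm{\bu(t)}_{L^2}^2+2\nu\int_0^t\norm{\nabla\bu(\tau)}_{L^2}^2\,d\tau\le\norm{\bu_0}_{L^2}^2\qquad\text{for all }t>0.
\end{equation}
The set $\NN_\nu(\bu_0)$ of Leray-Hopf solutions is non-empty for every $\bu_0\in L^2_\sigma$~\cite{Ler34}. Recent constructions show that it may have many elements~\cite{HWY25,HQSZ26}, and our results apply to all of its elements. A property is called \emph{generic} if it holds outside a meagre set of data.

Sobolev's inequality and \eqref{e:Energy} give $\bu\in L^r(0,\infty;L^s)$ when $2\le s\le6$ and
\begin{equation}\label{e:Stokes}
\frac2r+\frac3s=\frac32.
\end{equation}
In the opposite direction, an argument of Farwig and Sohr~\cite{FS09} generically excludes $L^r(0,T;L^s)$ when $\frac2r+\frac3s<\frac54$; see~\cite[\S4.3]{Lin24}. Lindberg~\cite{Lin24} excluded all exponents with $\frac2r+\frac3s<\frac32-\frac1{2r}$. The boundary of this range is the scaling of the Euler equations,
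\begin{equation}\label{e:Euler}
\frac5{3r}+\frac2s=1.
\end{equation}
For the exponents in between, that is, for
\begin{equation}\label{e:Strip}
\frac32-\frac1{2r}\le\frac2r+\frac3s<\frac32,
\end{equation}
he proved that a weak solution in $L^r(0,\infty;X)$ exists for a non-meagre set of data if and only if every datum has, for every $\nu$, a weak solution satisfying an energy bound and
\begin{equation}\label{e:A priori}
\norm{\bu}_{L^r(0,\infty;X)}\le C\nu^{3-5/r-6/s}\norm{\bu_0}_{L^2\cap Z}^{4/r+6/s-2}.
\end{equation}
Here $X$ is $s$-homogeneous, the data lie in $L^2_\sigma\cap Z$ with $Z$ $2$-homogeneous, and certain Fatou properties are assumed~\cite[Theorem 1.2]{Lin24}. Whether \eqref{e:A priori} holds was left open, and we know of no later work that decides it. For instance, the best exponent $q$ for which Leray-Hopf solutions belong to $L^q(\R^3\times(0,T))$ was only known to lie in $[\frac{10}3,\frac{11}3]$.

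\subsection{The main result}
The first two notions below are taken from~\cite{Lin24}.

\begin{definition}
Let $X\hookrightarrow\Sch'$ be a Banach space of vector fields. It is \emph{$s$-homogeneous} if $\norm{f(\cdot/\lambda)}_X\approx\lambda^{3/s}\norm f_X$ for all $f\in X$ and $\lambda>0$. It is \emph{translation invariant} if translations act on it as isometries. A $2$-homogeneous, translation invariant space $Z$ is \emph{admissible} if it contains all solenoidal $C_c^\infty$ fields and $H^\infty_\sigma\cap Z$ is dense in $L^2_\sigma\cap Z$. Here $H^\infty_\sigma=L^2_\sigma\cap\bigcap_mH^m$.
\end{definition}

The main example is $Z=L^2$. The spaces $\dot B^{3/p-3/2}_{p,q}$ with $1\le p\le\infty$ and $1\le q<\infty$ are also admissible.

\begin{theorem}\label{t:Main}
Let $Z$ be admissible. There is a residual set $\mathcal G\subset L^2_\sigma\cap Z$ such that the following claims hold for all $\bu_0\in\mathcal G$, all $r,T\in(0,\infty]$ and $s\in(2,\infty]$, and every translation invariant, $s$-homogeneous Banach space $X$.
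\begin{enumerate}[(i)]
\item If $\frac2r+\frac3s<\frac32$, then $\NN_\nu(\bu_0)\cap L^r(0,T;X)=\emptyset$ for every $\nu>0$.
\item If $\gamma<\frac32(\frac12-\frac1s)$, and in particular if $\gamma=0$, then
\[\limsup_{\nu\to0}\ \nu^\gamma\inf_{\bu\in\NN_\nu(\bu_0)}\norm{\bu}_{L^r(0,T;X)}=\infty.\]
\end{enumerate}
\end{theorem}

Both thresholds are optimal. Indeed, if $2<s\le6$ and \eqref{e:Stokes} holds, then \eqref{e:Energy} gives $\norm\bu_{L^r(0,\infty;L^s)}\le C\nu^{-\frac32(\frac12-\frac1s)}\norm{\bu_0}_{L^2}$. In particular, the exponent $\frac{10}3$ cannot be improved. Note also that no Fatou property is needed, and that one residual set serves all $\nu,r,s,T$ and $X$.

The idea of the proof is as follows. A vortex of size $\lambda$ and unit energy has turnover time $\lambda^{5/2}$ and viscous time $\lambda^2/\nu$. The scaling \eqref{e:Euler} reflects the fact that every such vortex survives for a fraction of its turnover time. To reach \eqref{e:Stokes} we need one that survives for a fraction of its viscous time. Axisymmetric flows without swirl do so if their vorticity has one sign, since the maximum principle and the conservation of impulse bound their enstrophy uniformly in $t$ and $\nu$.

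These two ingredients are classical. Feng and \v Sver\'ak~\cite{FS15} and Gallay and \v Sver\'ak~\cite{GS15} used them to study viscous vortex rings, and Nobili and Seis~\cite{NS22} used them to rule out anomalous dissipation in this symmetry class. The combination of Baire category with translations to infinity comes from~\cite{GKL23,Lin24}. There it is implemented through weak limits, which are not known to preserve \eqref{e:Energy}. We use a stability estimate instead, and this lets us work with Leray-Hopf solutions directly.

\subsection{Comparison with the heat flow}
In rearrangement invariant scales we can dispense with homogeneity and also decide the borderline cases. For a function $f$ on $\R^3$ and $m>0$, set
\[f^{**}(m)=\sup_{\abs E=m}\frac1m\int_E\abs f\,dx,\]
and write $\bu^{**}(m,t)=\bu(t)^{**}(m)$. A \emph{gauge} is a map $\Theta$ from the non-negative measurable functions on $(0,\infty)^2$ to $[0,\infty]$ which is monotone and positively homogeneous, satisfies $\Theta(F+G)\le K(\Theta(F)+\Theta(G))$ for some $K$, and satisfies $\Theta(F_n)\uparrow\Theta(F)$ whenever $F_n\uparrow F$. We write $\norm\bu_\Theta=\Theta(\bu^{**})$. By Hardy's inequality, the quasi-norm of $L^r(0,T;L^s)$ is equivalent to one of this form for all $r>0$ and $s>1$. The same is true of its time-weighted and Lorentz variants.

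\begin{theorem}\label{t:Heat}
Let $\Theta$ be a gauge and $\nu>0$. Suppose that for a non-meagre set of data $\bu_0\in L^2_\sigma$, some $\bu\in\NN_\nu(\bu_0)$ satisfies $\norm\bu_\Theta<\infty$. Then
\[\norm{e^{\nu t\Delta}f}_\Theta\le C\norm f_{L^2}\qquad\text{for all }f\in L^2.\]
\end{theorem}

\begin{corollary}\label{c:Lebesgue}
Let $\nu>0$, $r\in(0,\infty]$, $s\in(1,\infty]$ and $T\in(0,\infty)$.
\begin{enumerate}[(i)]
\item If \eqref{e:Stokes} holds and $2\le s\le6$, then all Leray-Hopf solutions belong to $L^r(0,\infty;L^s)$. In every other case, a generic $\bu_0\in L^2_\sigma$ has no Leray-Hopf solution in $L^r(0,\infty;L^s)$.
\item A generic $\bu_0\in L^2_\sigma$ has no Leray-Hopf solution in $L^r(0,T;L^s)$ if $s<2$, if $\frac2r+\frac3s<\frac32$, or if \eqref{e:Stokes} holds with $s>6$.
\end{enumerate}
\end{corollary}

Claim (i) is a complete classification, and so is claim (ii) when $s\le6$. For $s>6$, the $L^1(0,T;L^\infty)$ estimate of Tartar (see~\cite{FGT81}) gives positive results for $r\le\frac s{s-3}$. On finite time intervals we do not decide the range $\frac s{s-3}<r<\frac{4s}{3s-6}$, which lies on the other side of \eqref{e:Stokes} from \eqref{e:Strip}.

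\subsection{Besov regularity and weak solutions}
The Onsager critical class $L^3(0,\infty;\dot B^{1/3}_{3,\infty})$ satisfies \eqref{e:Euler}. Lindberg suggested that the data which admit a Leray-Hopf solution in it might form a space $L^2_\sigma\cap\dot B^{3/p-3/2}_{p,q}$, possibly all of $L^2_\sigma$~\cite[\S1.3]{Lin24}. This is not the case.

\begin{corollary}\label{c:Besov}
If $Z$ is admissible and $\bu_0\in\mathcal G$, then for every $\nu,T>0$ no weak solution belongs to $L^3(0,T;\dot B^{1/3}_{3,\infty})$. Data with this property exist in $L^2_\sigma\cap\dot B^{3/p-3/2}_{p,q}$ for all $p,q\in[1,\infty]$.
\end{corollary}

The main theorem of~\cite{Lin24} concerns weak solutions that need not satisfy \eqref{e:Energy}. We do not settle the whole range \eqref{e:Strip} for this possibly larger class. We show, however, that a positive result anywhere in \eqref{e:Strip} would disprove weak-strong uniqueness in the energy class, which to our knowledge is an open problem.

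\begin{corollary}\label{c:Weak}
Let $r,s,X,Z$ satisfy the hypotheses of~\cite[Theorem 1.2]{Lin24}, and let $Z$ contain all solenoidal $C_c^\infty$ fields. Suppose that for some viscosity, a non-meagre set of data in $L^2_\sigma\cap Z$ has a weak solution in $L^r(0,\infty;X)$. Then there is a datum in $H^\infty_\sigma$ which, for all small $\nu$, has both a global smooth solution and a weak solution violating \eqref{e:Energy}.
\end{corollary}

In the Besov scale, a linear argument enlarges the excluded range for all weak solutions unconditionally.

\begin{proposition}\label{p:Weak}
For a generic $\bu_0\in L^2_\sigma$ the following holds. If $\nu,T>0$, $r\in(0,\infty]$, $p\in[2,\infty]$ and
\[\beta>\min\Big\{\frac5{2r}+\frac3p-\frac32,\ \frac2r+\frac2p-1\Big\},\]
then no weak solution belongs to $L^r(0,T;\dot B^\beta_{p,\infty})$.
\end{proposition}

The first threshold is that of~\cite{Lin24}. The second one is smaller when $\frac1r+\frac2p>1$, and it is optimal when $p=2\le r$. Both occur in the energy equality criteria of Cheskidov and Luo~\cite{CL20}.

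\subsection{Local and periodic versions}
The proof of Theorem~\ref{t:Main} places vortex rings far from each other. The loss of integrability can nevertheless occur at a single point.

\begin{theorem}\label{t:Local}
Let $\nu>0$. There exists $\bu_0\in L^2_\sigma\cap C^\infty(\R^3\setminus\{0\})$ with compactly supported vorticity such that $\NN_\nu(\bu_0)\cap L^r(0,T;L^s(B(0,R)))=\emptyset$ whenever $R,T>0$ and $\frac2r+\frac3s<\frac32$.
\end{theorem}

The proof splits the vorticity linearly into a background and a small ring. Chen and Xie~\cite{CX26} recently used a splitting of this kind, on inviscid time scales, to prove norm inflation in $L^p$ for $2<p<3$.

On the torus there is no axial symmetry, and we only reach the line \eqref{e:Euler}, the line itself included.

\begin{theorem}\label{t:Torus}
For a generic $\bu_0\in L^2_\sigma(\T^3)$ the following holds. Let $\bu$ be a Leray-Hopf solution with any viscosity, or a weak$^*$ limit in $L^\infty(0,\infty;L^2)$ of such solutions as $\nu\to0$. Then for every $T>0$ we have $\bu\notin L^3(0,T;B^{1/3}_{3,\infty})$, and $\bu\notin L^r(0,T;L^s)$ whenever $r<\infty$ and $\frac5{3r}+\frac2s\le1$.
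\end{theorem}

Drivas~\cite{Dri26} has conjectured a uniform $L^3_tB^{1/3}_{3,\infty}$ bound in the inviscid limit for generic $L^2$ data. Corollary~\ref{c:Besov} and Theorem~\ref{t:Torus} disprove this if genericity is understood in the sense of Baire. They say nothing about random or smooth data.

Standard tools are collected in \S\ref{s:Preliminaries}, and the vortex rings are studied in \S\ref{s:Rings}. Theorem~\ref{t:Main} and the results on weak solutions are proved in \S\ref{s:Main}. Theorems~\ref{t:Heat}, \ref{t:Local} and~\ref{t:Torus} are proved in \S\ref{s:Heat}--\ref{s:Torus}.

\section{Preliminaries}\label{s:Preliminaries}

\subsection{Function spaces}
We refer to~\cite{BCD11} for Besov spaces and to~\cite{BS88} for rearrangements. The function $f^{**}$ is non-increasing, $mf^{**}(m)$ is non-decreasing, and $\norm{f^{**}}_{L^s(0,\infty)}\approx_s\norm f_{L^s}$ for $s>1$. The first estimate below is a well-known observation of Meyer~\cite{Mey97}.

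\begin{lemma}\label{l:Convolution}
Let $\psi\in\Sch$ and $\psi_\lambda=\lambda^{-3}\psi(\cdot/\lambda)$. If $X$ is translation invariant and $s$-homogeneous, then
\begin{equation}\label{e:Meyer}
\norm{\psi_\lambda*f}_{L^\infty}\le C_{\psi,X}\lambda^{-3/s}\norm f_X\qquad\text{for all }f\in X,\ \lambda>0.
\end{equation}
Moreover, for all $f\in L^2$ and $\lambda>0$,
\begin{equation}\label{e:Rearrangement}
\norm{\psi_\lambda*f}_{L^\infty}\le C\sup_x\big[(1+\abs x)^4\abs{\psi(x)}\big]\,f^{**}(\lambda^3).
\end{equation}
\end{lemma}

\begin{proof}
Since $X\hookrightarrow\Sch'$, we have $\abs{\psi*f(0)}\le C\norm f_X$. Applying this to $f(x_0+\lambda\cdot)$ gives \eqref{e:Meyer}. For \eqref{e:Rearrangement}, tile $\R^3$ by cubes of side $\lambda$ and note that the average of $\abs f$ over each cube is at most $f^{**}(\lambda^3)$.
\end{proof}

\subsection{Navier-Stokes equations}
A field is called \emph{smooth on $[0,T]$} if it is solenoidal and belongs to $C^1([0,T];H^m)$ for all $m$. It is \emph{axisymmetric without swirl} if it is equivariant under all orthogonal maps that fix $\be_3$. The Leray projection is denoted by $\PP$. We use two classical existence results; see~\cite{Kat72} or~\cite[Chapter 3]{MB02} for the first and~\cite{Lad68,UY68,LMNP99} for the second.

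\begin{theorem}\label{t:Kato}
For every $\bv_0\in H^\infty_\sigma$ there is $T_*(\bv_0)>0$ such that for every $\nu>0$, \eqref{e:NS} has a smooth solution on $[0,T_*(\bv_0)]$ with datum $\bv_0$.
\end{theorem}

\begin{theorem}\label{t:Axisymmetric}
If $\bv_0\in H^\infty_\sigma$ is axisymmetric without swirl and $\nu>0$, then \eqref{e:NS} has a global smooth solution with datum $\bv_0$, and it is axisymmetric without swirl.
\end{theorem}

The inequality \eqref{e:Energy} is exploited through the standard relative energy estimate (see e.g.~\cite{Wie18}), which holds on both $\R^3$ and $\T^3$.

\begin{lemma}\label{l:Stability}
Let $\bU$ be smooth on $[0,T]$ and set $\bF=\partial_t\bU+\PP(\bU\cdot\nabla\bU)-\nu\Delta\bU$. Then every $\bu\in\NN_\nu(\bu_0)$ satisfies
\[\sup_{0\le t\le T}\norm{\bu(t)-\bU(t)}_{L^2}\le\big(\norm{\bu_0-\bU(0)}_{L^2}+\norm\bF_{L^1(0,T;L^2)}\big)\exp\norm{\nabla\bU}_{L^1(0,T;L^\infty)}.\]
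\end{lemma}

\begin{proof}
By density, $\bU$ may be used as a test field for $\bu$ on $[0,t]$. Combine the resulting identity with \eqref{e:Energy} and the energy identity for $\bU$. For $\bz=\bu-\bU$ this gives
\[\tfrac12\norm{\bz(t)}_{L^2}^2+\nu\int_0^t\norm{\nabla\bz}_{L^2}^2\le\tfrac12\norm{\bz(0)}_{L^2}^2-\int_0^t\!\!\int\bz\cdot(\bz\cdot\nabla\bU+\bF).\]
The claim follows from Gr\"onwall's inequality.
\end{proof}

\section{The case of vortex rings}\label{s:Rings}

Write $\rho=(x_1^2+x_2^2)^{1/2}$. A \emph{ring datum} is a field $\bv_0=\curl(-\Delta)^{-1}(\xi_0\,\be_3\times x)$, where $0\le\xi_0\in C_c^\infty(\R^3)$ depends only on $\rho$ and $x_3$. Such a field belongs to $H^\infty_\sigma$ and is axisymmetric without swirl.

The next lemma is classical when $\bv=\bu$; see~\cite{FS15} and~\cite[Lemma 6.4]{GS15}. The linear version is needed in \S\ref{s:Local}.

\begin{lemma}\label{l:Vorticity}
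Let $\bu$ be a global smooth solution of \eqref{e:NS} that is axisymmetric without swirl. Let $\bv_0$ be a ring datum, and let $\bv$ solve
\begin{equation}\label{e:Linear}
\partial_t\bv+\PP(\curl\bv\times\bu)=\nu\Delta\bv,\qquad\bv(0)=\bv_0.
\end{equation}
Then $\omega=\curl\bv$ has the form $\xi\,\be_3\times x$, with $0\le\xi\le\norm{\xi_0}_{L^\infty}$ and $\norm{\xi(t)}_{L^1}\le\norm{\xi_0}_{L^1}$. The impulse $I(t)=\int\rho^2\xi\,dx$ satisfies
\begin{gather}
I'=2\int\big((\bu-\bv)\times\omega\big)\cdot\be_3\,dx,\label{e:Impulse}\\
\norm\omega_{L^1}^2\le\norm{\xi_0}_{L^1}I,\qquad\norm\omega_{L^2}^2\le\norm{\xi_0}_{L^\infty}I.\label{e:Enstrophy}
\end{gather}
If $h=h(x_3)\ge0$ is bounded together with its derivatives, then
\begin{equation}\label{e:Cutoff}
\frac d{dt}\int h\xi\,dx\le\int(u_3h'+\nu h'')\,\xi\,dx.
\end{equation}
\end{lemma}

\begin{proof}
On bounded time intervals, $\bu$ is bounded together with its derivatives. Hence the linear problem \eqref{e:Linear} has a unique smooth solution, and by uniqueness it is axisymmetric without swirl. Its vorticity solves $\partial_t\omega+\bu\cdot\nabla\omega-\omega\cdot\nabla\bu=\nu\Delta\omega$ with datum in $C_c^\infty$. By weighted energy estimates, $\omega(t)$ stays in $\Sch$, locally uniformly in $t$. Thus $\omega=\xi\,\be_3\times x$, where $\xi$ is smooth, even in $\rho$ and rapidly decreasing, and
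\[\partial_t\xi+\bu\cdot\nabla\xi=\nu\Big(\Delta+\frac2\rho\partial_\rho\Big)\xi.\]
The operator on the right is the Laplacian of $\R^4\times\R$ acting on functions radial in the first factor. The maximum principle therefore gives $0\le\xi\le\norm{\xi_0}_{L^\infty}$. Since
\[\int h\,\frac2\rho\partial_\rho\xi\,dx=-4\pi\int_\R h(x_3)\xi(0,0,x_3)\,dx_3\le0,\]
we obtain \eqref{e:Cutoff}. The choice $h=1$ gives the $L^1$ bound.

Next multiply the equation by $\rho^2$ and integrate. The viscous terms contribute $4\nu\int\xi-4\nu\int\xi=0$, so that $I'=2\int\xi\,\bu\cdot(x_1,x_2,0)=2\int(\bu\times\omega)\cdot\be_3$. Moreover, $\bv\times\omega=\frac12\nabla\abs\bv^2-\nabla\cdot(\bv\otimes\bv)$ has zero integral. This proves \eqref{e:Impulse}. Finally, \eqref{e:Enstrophy} follows from $\abs\omega=\rho\xi$ and H\"older's inequality.
\end{proof}

We now fix one ring. Let $g\in C_c^\infty(B(0,1))$ be non-zero, radial and radially non-increasing, and set
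\[\bW=\PP(g\be_3),\qquad\bW_\lambda=\lambda^{-3/2}\bW(\cdot/\lambda).\]
We normalise $g$ so that $\norm\bW_{L^2}=1$. Then $\bW$ is a ring datum, with $\xi_0=-g'(\abs x)/\abs x$.

\begin{lemma}\label{l:Ring}
There exist $c_0>0$ and $\psi\in\Sch$ with the following property, where $P_\lambda f=\psi_\lambda*f$. For all $a,\lambda,\nu>0$, the smooth solution $\bw$ of \eqref{e:NS} with datum $a\bW_\lambda$ satisfies
\[\norm{P_\lambda\bw(t)}_{L^\infty}\ge2c_0a\lambda^{-3/2}\qquad\text{whenever }0\le\nu t\le2c_0\lambda^2.\]
\end{lemma}

\begin{proof}
First let $a=\lambda=1$. We apply Lemma~\ref{l:Vorticity} with $\bu=\bv=\bw$. The impulse is constant, so $\norm{\omega(t)}_{L^1}+\norm{\omega(t)}_{L^2}\le K$ with $K$ independent of $t$ and $\nu$. The energy identity gives
\[\norm{\bw(t)}_{L^2}^2\ge1-2\nu K^2t\ge\tfrac12\qquad\text{for }\nu t\le1/(4K^2).\]
With the unitary Fourier transform we have $\abs\zeta\abs{\hat\bw(\zeta)}=\abs{\hat\omega(\zeta)}\le K$. Hence, for a small $\delta$ depending only on $K$,
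\[\int_{\abs\zeta<\delta}\abs{\hat\bw}^2+\int_{\abs\zeta>1/\delta}\abs{\hat\bw}^2\le K^2(4\pi\delta+\delta^2)\le\tfrac14.\]
Choose $\psi$ so that the symbol of $P_1$ is radial, belongs to $C_c^\infty(\R^3\setminus\{0\})$ and equals $1$ on $\{\delta\le\abs\zeta\le1/\delta\}$. The operator $P_1\curl(-\Delta)^{-1}$ has an integrable kernel, so $\norm{P_1\bw}_{L^1}\le CK$. Thus, for $\nu t\le1/(4K^2)$,
\[\tfrac14\le\norm{P_1\bw(t)}_{L^2}^2\le CK\norm{P_1\bw(t)}_{L^\infty}.\]
This proves the case $a=\lambda=1$ for all $\nu$.

In general, let $A=a\lambda^{-3/2}$. Then $\bw(x,t)=A\tilde\bw(x/\lambda,At/\lambda)$, where $\tilde\bw$ has datum $\bW$ and viscosity $\mu=\nu/(A\lambda)$. Since $\mu\cdot At/\lambda=\nu t/\lambda^2$, the claim follows.
\end{proof}

The rings may well be unstable under three-dimensional perturbations. This does no harm, because on $\R^3$ we can make the perturbation arbitrarily small after all other parameters have been fixed.

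\begin{proposition}\label{p:Superposition}
Let $\bv_0\in H^\infty_\sigma$, let $J\subset(0,\infty)$ be compact, and let $a_k,\lambda_k>0$ for $1\le k\le n$. There exist $R,\delta>0$ with the following property. Suppose that the points $y_0=0,y_1,\dots,y_n$ have mutual distances at least $R$ and that
\[\Big\|\bu_0-\bv_0-\sum_{k=1}^na_k\bW_{\lambda_k}(\cdot-y_k)\Big\|_{L^2}<\delta.\]
Then for all $\nu\in J$, $\bu\in\NN_\nu(\bu_0)$ and $1\le k\le n$,
\[\norm{P_{\lambda_k}\bu(t)}_{L^\infty}\ge c_0a_k\lambda_k^{-3/2}\qquad\text{whenever }0\le t\le\min\{T_*(\bv_0),c_0\lambda_k^2/\nu\}.\]
\end{proposition}

\begin{proof}
By compactness of $J$, it suffices to fix $\mu\in J$ and find $R>0$ and $\delta\in(0,\mu/2)$ that work for all $\nu$ with $\abs{\nu-\mu}<\delta$. Let $\bw_0,\bw_1,\dots,\bw_n$ be the smooth solutions on $[0,T_*]$ with viscosity $\mu$ and data $\bv_0,a_1\bW_{\lambda_1},\dots,a_n\bW_{\lambda_n}$. Set $\bU=\sum_{k=0}^n\bw_k(\cdot-y_k)$. The corresponding error in Lemma~\ref{l:Stability} is
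\[\bF=(\mu-\nu)\Delta\bU+\sum_{k\ne l}\PP\big(\bw_k(\cdot-y_k)\cdot\nabla\bw_l(\cdot-y_l)\big).\]
The norms $\norm{\nabla\bU}_{L^\infty}$ and $\norm{\Delta\bU}_{L^2}$ are bounded independently of the points $y_k$. Each set $\{\bw_k(t):t\le T_*\}$ is compact in $W^{1,4}$, so the sum over $k\ne l$ tends to zero in $L^\infty(0,T_*;L^2)$ as $R\to\infty$. By Lemma~\ref{l:Stability}, $\sup_{t\le T_*}\norm{\bu(t)-\bU(t)}_{L^2}$ is as small as we like if $R$ is large and $\delta$ is small.

The operator $P_{\lambda_k}$ is bounded from $L^2$ to $C_0(\R^3)$. Hence the functions $P_{\lambda_k}\bw_l(t)$ vanish at infinity uniformly in $t\le T_*$. For $t$ as in the statement we have $\mu t\le2c_0\lambda_k^2$. By Lemma~\ref{l:Ring}, $\abs{P_{\lambda_k}\bw_k(t)}\ge2c_0a_k\lambda_k^{-3/2}$ at some point $x(t)$, and these points lie in a fixed ball. At $x(t)+y_k$, the other terms of $\bU$ and the difference $\bu-\bU$ contribute at most $c_0a_k\lambda_k^{-3/2}$ to $P_{\lambda_k}\bu(t)$, once $R$ is large and $\delta$ is small.
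\end{proof}

\section{The proof of Theorem \ref{t:Main} and corollaries}\label{s:Main}

\subsection{The proof of Theorem \ref{t:Main}}
We first check that the rings belong to the data space.

\begin{lemma}\label{l:Z}
If $Z$ is $2$-homogeneous and translation invariant and contains all solenoidal $C_c^\infty$ fields, then $\bW\in Z$ and $\sup_{\lambda,y}\norm{\bW_\lambda(\cdot-y)}_Z<\infty$.
\end{lemma}

\begin{proof}
We have $\bW=\curl\bA$ with $\bA=\nabla(-\Delta)^{-1}g\times\be_3$. By Newton's theorem, $\bA$ is homogeneous of degree $-2$ in $\{\abs x\ge1\}$. Take $\chi\in C_c^\infty(B(0,2))$ with $\chi=1$ on $B(0,1)$, and set $\mathbf V=\curl((\chi(\cdot/2)-\chi)\bA)$. Then
\[\bW=\curl(\chi\bA)+\sum_{j=0}^\infty8^{-j}\mathbf V(2^{-j}\cdot).\]
The $j$th term has $Z$-norm at most $C2^{-3j/2}$, so $\bW\in Z$. The uniform bound follows from the invariances of $Z$.
\end{proof}

Theorem~\ref{t:Main} is a consequence of the following lower bound, in which $\eta$ may tend to zero arbitrarily slowly.

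\begin{theorem}\label{t:Lower}
Let $Z$ be admissible, and let $\eta\colon(0,1)\to(0,1)$ satisfy $\eta(\lambda)\to0$ as $\lambda\to0$. For a generic $\bu_0\in L^2_\sigma\cap Z$ and every $j\in\N$ there exists $\lambda\in(0,1/j)$ such that
\begin{equation}\label{e:Lower}
\norm{P_\lambda\bu(t)}_{L^\infty}\ge\eta(\lambda)\lambda^{-3/2}
\end{equation}
for all $\nu\in[\lambda^2,j]$, $\bu\in\NN_\nu(\bu_0)$ and $0\le t\le\eta(\lambda)\lambda^2/\nu$.
\end{theorem}

\begin{proof}
Let $\mathcal O_j$ be the interior in $L^2_\sigma\cap Z$ of the set of data for which such a $\lambda$ exists. It suffices to show that $\mathcal O_j$ is dense.

Let $\bv_0\in H^\infty_\sigma\cap Z$ and $\epsilon>0$. By Lemma~\ref{l:Z}, there is $a>0$ such that $\norm{a\bW_\lambda(\cdot-y)}_{L^2\cap Z}<\epsilon$ for all $\lambda$ and $y$. Choose $\lambda<1/j$ so that $\eta(\lambda)\le\min\{T_*(\bv_0),c_0,c_0a\}$. If $\nu\ge\lambda^2$, then $\eta(\lambda)\lambda^2/\nu\le\min\{T_*(\bv_0),c_0\lambda^2/\nu\}$. Proposition~\ref{p:Superposition}, with $n=1$ and $J=[\lambda^2,j]$, now shows that $\bv_0+a\bW_\lambda(\cdot-y)\in\mathcal O_j$ for large $\abs y$.
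\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Main}]
Let $\mathcal G$ be the residual set given by Theorem~\ref{t:Lower} for $\eta(\lambda)=1/\log(e/\lambda)$. Let $\bu_0\in\mathcal G$, and let $\lambda_j<1/j$ be the corresponding scales. For large $j$ we have $\eta(\lambda_j)\le T$. Then \eqref{e:Meyer} and \eqref{e:Lower} give
\begin{equation}\label{e:Norm}
\norm\bu_{L^r(0,T;X)}\ge c\,\eta(\lambda_j)^{1+\frac1r}\,\nu^{-\frac1r}\,\lambda_j^{\frac2r+\frac3s-\frac32}
\end{equation}
for all $\nu\in[\lambda_j^2,j]$ and $\bu\in\NN_\nu(\bu_0)$. Claim (i) follows by fixing $\nu$ and letting $j\to\infty$. For $\nu=\lambda_j^2$, the right-hand side of \eqref{e:Norm} equals $c\,\eta(\lambda_j)^{1+1/r}\nu^{-\frac32(\frac12-\frac1s)}$, which gives claim (ii).
\end{proof}

\subsection{The results on weak solutions}

\begin{proof}[Proof of Corollary \ref{c:Besov}]
A weak solution in $L^3(0,T;\dot B^{1/3}_{3,\infty})$ belongs to $L^3(0,T;B^{1/3}_{3,\infty})$, since $L^2\cap\dot B^{1/3}_{3,\infty}\hookrightarrow L^3$. By~\cite[Theorem 6.1]{CCFS08}, weak solutions in the latter class satisfy the energy equality on $[0,T]$. Continuing the solution after time $T$ by a Leray-Hopf solution, we obtain an element of $\NN_\nu(\bu_0)\cap L^3(0,T;\dot B^{1/3}_{3,\infty})$. This contradicts Theorem~\ref{t:Main}(i) with $r=3$ and $s=\frac92$. For the last claim take $Z=\dot B^{3/2}_{1,1}$, which embeds into every $\dot B^{3/p-3/2}_{p,q}$.
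\end{proof}

\begin{proof}[Proof of Corollary \ref{c:Weak}]
By Lemma~\ref{l:Z} and the implication (i) $\Rightarrow$ (ii) of~\cite[Theorem 1.2]{Lin24}, the datum $\bW$ has for every $\nu$ a weak solution $\bu^\nu$ satisfying \eqref{e:A priori}. By Lemma~\ref{l:Ring} and \eqref{e:Meyer}, its smooth solution $\bw^\nu$ satisfies $\norm{\bw^\nu}_{L^r(0,\infty;X)}\ge c\nu^{-1/r}$. The condition $\frac2r+\frac3s<\frac32$ is equivalent to $3-\frac5r-\frac6s>-\frac1r$, and so $\bu^\nu\ne\bw^\nu$ for small $\nu$. Since $\NN_\nu(\bW)=\{\bw^\nu\}$ by Lemma~\ref{l:Stability}, $\bu^\nu$ violates \eqref{e:Energy}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:Weak}]
Choose $\phi=(\partial_2\chi,-\partial_1\chi,0)\in\Sch$ with $\norm\phi_{L^2}=1$ and with Fourier support in $\{1<\abs{(\zeta_1,\zeta_2)}<2,\ \abs{\zeta_3}<1\}$. For $d\in\{2,3\}$ and $0<\lambda<\frac12$, set $\ell=\log(1/\lambda)$ and
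\[\phi_{\lambda,d}(x)=\lambda^{-d/2}\phi(x_1/\lambda,x_2/\lambda,x_3/\lambda^{d-2}).\]
These fields are solenoidal, have unit $L^2$ norm and have Fourier support in $\{1<\lambda\abs\zeta<3\}$. By the uniform boundedness principle, for a generic $\bu_0$ the quantity $\ell\abs{\langle\bu_0,\phi_{\lambda,d}\rangle}$ is unbounded as $\lambda\to0$, for both values of $d$.

Let $\bu$ be a weak solution with such a datum, and let $M=\norm\bu_{L^\infty(0,\infty;L^2)}$. Testing the equation with $\phi_{\lambda,d}$ gives
\[\abs{\langle\bu(t)-\bu_0,\phi_{\lambda,d}\rangle}\le Ct\,(M^2\lambda^{-1-d/2}+\nu M\lambda^{-2})\le C_{M,\nu}\,t\lambda^{-1-d/2}.\]
Hence, along a sequence $\lambda\to0$, we have $\abs{\langle\bu(t),\phi_{\lambda,d}\rangle}\ge1/\ell$ for all $t\le\lambda^{1+d/2}/\ell$. On the other hand, $\abs{\langle f,\phi_{\lambda,d}\rangle}\le C\lambda^{\beta+d/2-d/p}\norm f_{\dot B^\beta_{p,\infty}}$. Along the same sequence, therefore,
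\[\norm\bu_{L^r(0,T;\dot B^\beta_{p,\infty})}\ge c\,\ell^{-1-\frac1r}\lambda^{\frac{2+d}{2r}+\frac dp-\frac d2-\beta}.\]
By assumption, the exponent of $\lambda$ is negative for $d=3$ or for $d=2$.
\end{proof}

\section{The proof of Theorem \ref{t:Heat}}\label{s:Heat}

For $k\in\Z$ and a non-negative sequence $a\in\ell^2(\Z)$, define
\[Q_k=\{(m,t):m\le8^k,\ \nu t\le c_04^k\},\qquad H_a=\sup_ka_k2^{-3k/2}\mathbf 1_{Q_k}.\]
We first bound $\Theta(H_a)$ and then dominate the heat flow by a function of this form.

\begin{proposition}\label{p:Steps}
Under the assumptions of Theorem~\ref{t:Heat}, $\Theta(H_a)\le C\norm a_{\ell^2}$ for all non-negative $a\in\ell^2(\Z)$.
\end{proposition}

\begin{proof}
For some $M$, the set
\[Y_M=\{\bu_0\in L^2_\sigma:\ \exists\,\bu\in\NN_\nu(\bu_0)\text{ with }\norm\bu_\Theta\le M\}\]
is dense in a ball $B(\bv_0,\epsilon)\subset L^2_\sigma$. After shrinking the ball we may assume that $\bv_0\in H^\infty_\sigma$. By homogeneity and monotone convergence, it suffices to prove $\Theta(H_a)\le C$ for finitely supported $a$ with $\norm a_{\ell^2}<\epsilon/2$.

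\emph{Small scales.} Fix $k_-$ with $c_04^{k_-}\le\nu T_*(\bv_0)$, and suppose that $a$ is supported in $\{k\le k_-\}$. As the mutual distances of the points $y_k$ tend to infinity, the $L^2$ norm of $\sum a_k\bW_{2^k}(\cdot-y_k)$ tends to $\norm a_{\ell^2}$. We can therefore find $\bu_0\in Y_M$ to which Proposition~\ref{p:Superposition} applies. Let $\bu\in\NN_\nu(\bu_0)$ satisfy $\norm\bu_\Theta\le M$. For $(m,t)\in Q_k$, \eqref{e:Rearrangement} gives
\[\bu^{**}(m,t)\ge\bu^{**}(8^k,t)\ge c\norm{P_{2^k}\bu(t)}_{L^\infty}\ge c\,c_0a_k2^{-3k/2}.\]
Hence $\Theta(H_a)\le CM$.

\emph{Large scales.} Here the nonlinearity is a perturbation. Fix a solenoidal $\phi\in\Sch$ with $\norm\phi_{L^2}=1$ and Fourier support in $\{1<\abs\zeta<2\}$. The fields $\phi_k=2^{-3k/2}\phi(2^{-k}\cdot)$ are orthonormal. Let $\bu_0\in B(\bv_0,\epsilon)$ and $\bu\in\NN_\nu(\bu_0)$. Testing the equation with $\Phi(\tau)=e^{-\nu\tau\Delta}\phi_k$ gives
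\[\langle\bu(t),\Phi(t)\rangle=\langle\bu_0,\phi_k\rangle+\int_0^t\!\!\int\bu\otimes\bu:\nabla\Phi.\]
For $\nu\tau\le c_04^k$ we have $\Phi(\tau)=2^{-3k/2}\Psi(2^{-k}\cdot)$, with $\Psi$ in a fixed bounded subset of $\Sch$. By \eqref{e:Rearrangement}, whenever $\nu t\le c_04^k$,
\begin{equation}\label{e:Large}
\abs{\langle\bu_0,\phi_k\rangle}\le C2^{3k/2}\bu^{**}(8^k,t)+b_k,\qquad b_k=C\nu^{-1}2^{-k/2}(\norm{\bv_0}_{L^2}+\epsilon)^2.
\end{equation}
Fix $k_+>k_-$ with $\sum_{k\ge k_+}b_k^2<\epsilon^2/4$, and suppose that $a$ is supported in $\{k\ge k_+\}$. Choose signs $\sigma_k\in\{\pm1\}$ with $\sigma_k\langle\bv_0,\phi_k\rangle\ge0$. The field $\bv_0+\sum_{a_k>0}\sigma_k(a_k+b_k)\phi_k$ lies in $B(\bv_0,\epsilon)$. Near it we find $\bu_0\in Y_M\cap B(\bv_0,\epsilon)$ such that $\abs{\langle\bu_0,\phi_k\rangle}\ge a_k/2+b_k$ whenever $a_k>0$. By \eqref{e:Large}, every $\bu\in\NN_\nu(\bu_0)$ satisfies $\bu^{**}\ge cH_a$. Again $\Theta(H_a)\le CM$.

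\emph{Intermediate scales.} The previous step shows that $\Theta(\mathbf 1_{Q_{k_+}})<\infty$. If $a$ is supported in $\{k_-<k<k_+\}$, then $H_a\le\epsilon2^{-3k_-/2}\mathbf 1_{Q_{k_+}}$. A general $a$ is a sum of sequences of the three types, and the quasi-triangle inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Heat}]
Let $f\in L^2$ and $h(t)=e^{\nu t\Delta}f$. The heat kernel is a probability density, so $h^{**}(m,t)\le f^{**}(m)$. By \eqref{e:Rearrangement} we also have $h^{**}(m,t)\le Cf^{**}((\nu t)^{3/2})$.

Given $(m,t)$, let $k$ be the least integer with $(m,t)\in Q_k$. Then $m>8^{k-1}$ or $\nu t>c_04^{k-1}$. In both cases, the monotonicity of $f^{**}(m)$ and $mf^{**}(m)$ gives $h^{**}(m,t)\le Cf^{**}(8^k)$. Thus $h^{**}\le CH_a$ with $a_k=2^{3k/2}f^{**}(8^k)$. Since
\[\sum_ka_k^2\le\frac87\int_0^\infty f^{**}(m)^2\,dm\le C\norm f_{L^2}^2,\]
the claim follows from Proposition~\ref{p:Steps}.
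\end{proof}

\begin{proof}[Proof of Corollary \ref{c:Lebesgue}]
Let $T\in(0,\infty]$, and suppose that a non-meagre set of data has a Leray-Hopf solution in $L^r(0,T;L^s)$. We apply Proposition~\ref{p:Steps} with $\Theta(F)=\norm F_{L^r_t(0,T;L^s_m(0,\infty))}$. Sequences with one non-zero term give
\[2^{k(\frac3s-\frac32)}\min\{T,c_04^k/\nu\}^{\frac1r}\le C\qquad\text{for all }k\in\Z.\]
Letting $k\to-\infty$ we get $\frac2r+\frac3s\ge\frac32$. Letting $k\to\infty$ we get $s\ge2$, and also $\frac2r+\frac3s\le\frac32$ if $T=\infty$.

Suppose finally that \eqref{e:Stokes} holds and $r<\infty$. The time intervals $\{c_04^{k-1}<\nu t\le c_04^k\}$ are disjoint, and they lie in $(0,T)$ for $k\le k_0$, say. Hence
\[\sum_{k\le k_0}a_k^r\le C\,\Theta(H_a)^r\le C\norm a_{\ell^2}^r.\]
This forces $r\ge2$, that is, $s\le6$.
\end{proof}

\section{The proof of Theorem \ref{t:Local}}\label{s:Local}

We now put all the rings at the origin. The point is that a small ring persists inside a larger axisymmetric flow.

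\begin{lemma}\label{l:Local}
Let $\nu,a,R>0$, and let $\bv_0$ be a ring datum. There is $\kappa\in(0,1)$ such that for all small $\lambda$, the smooth solution $\bu$ with datum $\bv_0+a\bW_\lambda$ has the following property. For every $t\le\kappa\lambda^2$ there is a set $E\subset B(0,R)$ with $\abs E\le\lambda^3/\kappa$ and $\norm{\bu(t)}_{L^2(E)}\ge\kappa$.
\end{lemma}

\begin{proof}
Write $\bu=\bv+\bw$, where $\bv$ and $\bw$ solve \eqref{e:Linear} with data $\bv_0$ and $a\bW_\lambda$. We use subscripts for the quantities of Lemma~\ref{l:Vorticity}. Throughout, $\lambda<\min\{1,R/8\}$ and $t\le\lambda^2$, and the constants do not depend on $\lambda$ or $t$.

\emph{Upper bounds.} By scaling and Lemma~\ref{l:Vorticity},
\[\norm{\xi_w}_{L^1}\le C\lambda^{-1/2},\qquad\norm{\xi_w}_{L^\infty}\le C\lambda^{-7/2},\qquad I_w(0)\le C\lambda^{3/2}.\]
The sum $I_v+I_w$ is the impulse of $\bu$ and is therefore constant. So $I_v\le C$, and \eqref{e:Enstrophy} gives $\norm{\omega_v}_{L^2}+\norm\bv_{L^6}\le C$. By \eqref{e:Impulse} and \eqref{e:Enstrophy},
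\[I_w'\le2\norm\bv_{L^6}\norm{\omega_w}_{L^{6/5}}\le C\norm{\omega_w}_{L^1}^{2/3}\norm{\omega_w}_{L^2}^{1/3}\le C\lambda^{-3/4}I_w^{1/2}.\]
Thus $I_w\le C\lambda^{3/2}$. Using \eqref{e:Enstrophy} once more, and then the Biot-Savart law and the Hardy-Littlewood-Sobolev inequality, we obtain
\begin{equation}\label{e:w}
\norm{\omega_w}_{L^1}\le C\lambda^{\frac12},\qquad\norm{\omega_w}_{L^2}\le C\lambda^{-1},\qquad\norm\bw_{L^q}\le C_q\lambda^{\frac3q-\frac32}\quad(\tfrac32<q\le6).
\end{equation}

\emph{The ring keeps its energy.} Since $(\omega_v\times\bv)\cdot\bv=0$, \eqref{e:Linear} gives
\[\frac12\frac d{dt}\norm\bv_{L^2}^2\le\norm{\omega_v}_{L^2}\norm\bw_{L^3}\norm\bv_{L^6}\le C\lambda^{-1/2}.\]
Hence $\norm{\bv(t)}_{L^2}^2\le\norm{\bv_0}_{L^2}^2+C\lambda^{3/2}$. On the other hand, the energy identity gives $\norm{\bu(t)}_{L^2}^2\ge\norm{\bu(0)}_{L^2}^2-C\lambda^{-2}t$, and $\norm{\bu(0)}_{L^2}^2\to\norm{\bv_0}_{L^2}^2+a^2$ as $\lambda\to0$. So there is $\kappa_1\in(0,1)$ such that for small $\lambda$,
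\begin{equation}\label{e:w energy}
\norm{\bw(t)}_{L^2}\ge\norm{\bu(t)}_{L^2}-\norm{\bv(t)}_{L^2}\ge4\kappa_1\qquad\text{for all }t\le\kappa_1\lambda^2.
\end{equation}

\emph{The ring stays near the origin.} In \eqref{e:Cutoff}, take $h=0$ for $\abs{x_3}\le R/8$ and $h=1$ for $\abs{x_3}\ge R/4$. Then $\int h\xi_w$ vanishes at $t=0$, and its derivative is at most $C\norm\bu_{L^2}\norm{\xi_w}_{L^2}+C\norm{\xi_w}_{L^1}\le C\lambda^{-2}$. Hence $\int_{\abs{x_3}\ge R/4}\xi_w\le C$. Also $\int_{\rho\ge R/4}\xi_w\le CI_w\le C$. The function $\omega^{\mathrm{out}}=\mathbf 1_{\{\abs x\ge R/2\}}\omega_w$ therefore satisfies
\[\|\omega^{\mathrm{out}}\|_{L^1}\le CI_w^{1/2}\le C\lambda^{3/4},\qquad\|\omega^{\mathrm{out}}\|_{L^{6/5}}\le C(\lambda^{3/4})^{2/3}(\lambda^{-1})^{1/3}=C\lambda^{1/6}.\]
For $\abs x\ge R$, the Biot-Savart law gives $\abs{\bw(x)}\le C(\abs\cdot^{-2}*|\omega^{\mathrm{out}}|)(x)+C\abs x^{-2}\norm{\omega_w}_{L^1}$. Consequently,
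\begin{equation}\label{e:w outside}
\norm\bw_{L^2(\abs x\ge R)}\le C\lambda^{1/6}.
\end{equation}

\emph{Conclusion.} For $\theta>0$ let $E=\{x\in B(0,R):\abs{\bw(x,t)}\ge\theta\lambda^{-3/2}\}$. By \eqref{e:w}, $\abs E\le C\theta^{-2}\lambda^3$ and
\[\int_{B(0,R)\setminus E}\abs\bw^2\le(\theta\lambda^{-3/2})^{1/3}\norm\bw_{L^{5/3}}^{5/3}\le C\theta^{1/3}.\]
Fix $\theta$ so that the right-hand side is at most $\kappa_1^2$. By \eqref{e:w energy} and \eqref{e:w outside}, $\norm{\bw(t)}_{L^2(E)}\ge2\kappa_1$ for small $\lambda$ and $t\le\kappa_1\lambda^2$. Since $\norm\bv_{L^2(E)}\le\abs E^{1/3}\norm\bv_{L^6}\le C\lambda$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Local}]
We construct ring data $\bU_n$ and numbers $\delta_n>0$ by induction, starting from $\bU_0=0$ and $\delta_0=1$. Let $a_n=2^{-n}\min_{k<n}\delta_k$, and let $\kappa_n$ be given by Lemma~\ref{l:Local} for $\bv_0=\bU_{n-1}$, $a=a_n$ and $R=1/n$. Choose $\lambda_n<1/n$ so small that the lemma applies and $\kappa_n\ge1/\log(1/\lambda_n)$. Set $\bU_n=\bU_{n-1}+a_n\bW_{\lambda_n}$. By Lemma~\ref{l:Stability}, there is $\delta_n>0$ such that every Leray-Hopf solution with datum in $\bar B(\bU_n,\delta_n)$ stays within $L^2$ distance $\kappa_n/2$ of the smooth solution with datum $\bU_n$ for $t\le1$.

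Let $\bu_0=\sum_na_n\bW_{\lambda_n}$. Its vorticity is supported in $\bar B(0,1)$, and away from the origin it is a locally finite sum of smooth fields. So $\bu_0$ is smooth away from the origin. Moreover, $\norm{\bu_0-\bU_n}_{L^2}\le\delta_n$ for every $n$. By Lemma~\ref{l:Local} and H\"older's inequality, every $\bu\in\NN_\nu(\bu_0)$ satisfies
\[\norm{\bu(t)}_{L^s(B(0,1/n))}\ge\frac{\kappa_n}2\Big(\frac{\lambda_n^3}{\kappa_n}\Big)^{\frac1s-\frac12}\qquad\text{for }s>2\text{ and }t\le\kappa_n\lambda_n^2.\]
For large $n$, this gives $\norm\bu_{L^r(0,T;L^s(B(0,R)))}\ge\frac12\kappa_n^{\frac32+\frac1r}\lambda_n^{\frac2r+\frac3s-\frac32}$, which tends to infinity.
\end{proof}

\section{The proof of Theorem \ref{t:Torus}}\label{s:Torus}

By a theorem of Gavrilov~\cite{Gav19}, there is a non-zero solenoidal $\bG\in C_c^\infty(\R^3)$ such that $\bG\cdot\nabla\bG$ is the gradient of a $C_c^\infty$ function. After rescaling, both are supported in $B(0,\frac14)$ and $\norm\bG_{L^2}=1$. For $\lambda<1$ we regard $\bG_\lambda=\lambda^{-3/2}\bG(\cdot/\lambda)$ as a field on $\T^3=\R^3/\Z^3$. We use the norm $\norm f_{B^{1/3}_{3,\infty}}=\norm f_{L^3}+\sup_{y\ne0}\abs y^{-1/3}\norm{f(\cdot+y)-f}_{L^3}$.

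\begin{proof}[Proof of Theorem \ref{t:Torus}]
Given $j\in\N$, consider the data $\bu_0$ for which there exist $a,\lambda\in(0,1/j)$ such that $\tau=e^{1/a}\lambda^{5/2}\le1/j$ and
\begin{equation}\label{e:Torus}
\langle\bu(t),\bG_\lambda\rangle\ge a/2\qquad\text{for all }\nu\le j,\ \bu\in\NN_\nu(\bu_0)\text{ and }t\le\tau.
\end{equation}
We claim that the interior $\mathcal O_j$ of this set is dense in $L^2_\sigma(\T^3)$.

Fix a smooth solenoidal $\bv_0$ and $a\in(0,1/j)$. We apply Lemma~\ref{l:Stability} to the time-independent field $\bU=\bv_0+a\bG_\lambda$. Since $\PP(\bG_\lambda\cdot\nabla\bG_\lambda)=0$, we have $\norm\bF_{L^2}\le C\lambda^{-2}$ for all $\nu\le j$. Also $\norm{\nabla\bU}_{L^\infty}\le C\lambda^{-5/2}$. Hence
\[\sup_{t\le\tau}\norm{\bu(t)-\bU}_{L^2}\le C\big(\norm{\bu_0-\bU}_{L^2}+\lambda^{1/2}\big),\]
where $C$ depends only on $\bv_0$, $a$ and $j$. Since $\langle\bU,\bG_\lambda\rangle\to a$ as $\lambda\to0$, we get $\bU\in\mathcal O_j$ for small $\lambda$. As $\norm{\bU-\bv_0}_{L^2}=a$ is arbitrarily small, the claim follows.

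Now let $\bu_0\in\bigcap_j\mathcal O_j$, and let $\bu$ be as in the theorem. The inequality in \eqref{e:Torus} is preserved for a.e.\ $t$ under weak$^*$ limits, so it holds for $\bu$ for all large $j$. The field $\bG_\lambda$ has zero mean and is supported in $B=B(0,\lambda/4)$. If $f_B$ denotes the average of $f$ over $B$, then
\[\abs{\langle f,\bG_\lambda\rangle}\le\norm{f-f_B}_{L^3(B)}\norm{\bG_\lambda}_{L^{3/2}}\le C\lambda^{\frac56}\norm f_{B^{1/3}_{3,\infty}},\qquad\abs{\langle f,\bG_\lambda\rangle}\le C\lambda^{\frac32-\frac3s}\norm f_{L^s}.\]
For large $j$ we conclude that
\[\norm\bu_{L^3(0,T;B^{1/3}_{3,\infty})}\ge c\,a\,e^{\frac1{3a}},\qquad\norm\bu_{L^r(0,T;L^s)}\ge c\,a\,e^{\frac1{ra}}\lambda^{\frac5{2r}+\frac3s-\frac32}.\]
The exponent of $\lambda$ is non-positive and $a<1/j$, so both bounds tend to infinity with $j$.
\end{proof}

\end{document}
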